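\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Rev}[1]{\widetilde{#1}}
\newcommand{\Back}[1]{\widehat{#1}}
\newcommand{\lcp}{\operatorname{lcp}}

\title{A Simple $O(n\log n)$-Time Algorithm\\
for Tiling the Plane Isohedrally\\
with a Polyomino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tiling of the plane is \emph{isohedral} if its symmetries act transitively on its tiles.
We give a short proof that $O(n\log n)$ time suffices to decide whether a polyomino with $n$ edges has such a tiling.
This simplifies and sharpens the $O(n\log^2 n)$-time result of Langerman and Winslow and answers one of their open problems.
\end{abstract}

\section{Introduction}

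Must a shape that tiles space also tile it \emph{isohedrally}, with every tile carried to every other by a symmetry of the tiling?
The question is part of Hilbert's 18th problem~\cite{Hilbert}.
The answer is no, as Reinhardt~\cite{Reinhardt} showed in three dimensions and Heesch~\cite{Heesch} in the plane.

The plane shapes that do tile isohedrally were described by Heesch and Kienzle~\cite{HK}.
They are the shapes whose boundary can be cut into at most six arcs that fit one another in one of nine patterns.
Two of the patterns are better known as the criteria of Beauquier and Nivat~\cite{BN} and of Conway~\cite{Schattschneider}.
For a polyomino with $n$ edges, each pattern is a condition on a circular word of length $n$.

Algorithms came first for tilings by translation.
Wijshoff and van Leeuwen~\cite{WvL} gave a polynomial-time test, and a series of improvements~\cite{BN,GV,BPF} ended with the $O(n)$-time algorithm of Winslow~\cite{Winslow}.
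For general isohedral tilings, Keating and Vince~\cite{KV} obtained a polynomial bound, and Langerman and Winslow~\cite{LW} reduced it to $O(n\log^2 n)$.
Their proof develops separate tools for the different patterns and uses more than thirty lemmas.
More recently, Kaplan~\cite{Kaplan} gave a uniform test using a SAT solver, without a comparable time bound.

Here we prove an $O(n\log n)$ bound using four short lemmas.
In particular, Conway's criterion can be tested in $o(n\log^2 n)$ time, which is the first open problem of~\cite{LW}.
The proof starts from the same classification as~\cite{LW}.
Beyond that, it assumes only Fine and Wilf's theorem and constant-time longest common prefix queries.

Several ideas come from earlier work.
That the arcs are maximal matches, and that long arcs have few possible endpoints, is shown for particular kinds of arcs in~\cite{BPF,Winslow,LW}.
We prove each of these statements once, for all kinds.
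The proofs reuse the turn counting and the evenly spaced outposts of~\cite{LW}, along with the familiar device of anchoring a match where a period breaks (see, e.g.,~\cite{BGKK}).
Our two lemmas on palindromes are versions of known results~\cite{ABG,GS,I}, also used in~\cite{LW}, and we include their proofs.
The main saving is that palindromes are grouped by period at only $O(1)$ points of the boundary.
There, a two-way case distinction (Section~\ref{sec:prefix}) replaces the subroutines of~\cite{LW} for the two hardest patterns.

\section{Definitions}

\textbf{Polyomino and tiling.}
A \emph{polyomino} is a polygon bounded by a simple closed curve of horizontal and vertical unit edges.
A \emph{tiling} by a polyomino is a cover of the plane by congruent copies of it with disjoint interiors.

\textbf{Letter and word.}
The \emph{letters} are the four directions up, down, left and right.
The eight symmetries of the square act on words letter by letter, and the half-turn gives the \emph{complement}.
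The reverse of $X$ is $\Rev{X}$, and $\Back{X}$ is the complement of $\Rev{X}$.
The symbols $f$ and $g$ always denote reflections of the square.
An integer $d\ge1$ is a \emph{period} of $X$ if all letters of $X$ that are $d$ apart are equal.

\textbf{Palindrome, $90$-drome, and reflect square.}
A word $X$ is a \emph{palindrome} if $X=\Rev{X}$.
A \emph{$90$-drome} is a word $Y$ followed by the clockwise quarter-turn of $\Rev{Y}$.
A \emph{reflect square} is a word $Yf(Y)$.
All of these may be empty.

\textbf{Boundary word, point, and angle.}
The \emph{boundary word} $W$ is the circular word of the $n$ steps of a clockwise walk around the polyomino.
It is the input to our algorithms, which run on a word RAM.
The \emph{points} between consecutive steps are numbered by integers, with $i$ and $i+n$ naming the same point.
For $i\le j$, the \emph{factor} $[i,j]$ is the part of $W$ from point $i$ to point $j$, and the points $i,\dots,j$ \emph{lie on} it.
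Let $\theta(i)\in\{1,2,3\}$ be the interior angle at $i$, measured in right angles.
A simple closed curve makes one full turn, so
\begin{equation}\label{eq:turn}
\sum_{i=0}^{n-1}\bigl(2-\theta(i)\bigr)=4.
\end{equation}

\textbf{Ray.}
A \emph{ray} is the infinite word of steps taken by walking from a point, forward or backward, with a fixed symmetry of the square applied to each step.
(Walking backward over $X$ spells $\Back{X}$.)
There are $16$ \emph{families} of $n$ rays, one for each direction and symmetry.
We write $\lcp(\rho,\sigma)$ for the length of the longest common prefix of two rays, capped at $n$.

\begin{fact}[\cite{Gusfield}, Section 9.1]\label{fact:lcp}
A word over a fixed alphabet can be preprocessed in linear time so that the length of the longest common prefix of any two suffixes is found in $O(1)$ time.
\end{fact}

Apply this once to the concatenation of two periods of each family.
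From then on, every \emph{query} $\lcp(\rho,\sigma)$ takes $O(1)$ time.

\begin{fact}[Fine and Wilf~\cite{FW}]\label{fact:fw}
A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{fact}

The prefix of a palindrome is the reverse of its suffix of the same length, which gives:

\begin{fact}\label{fact:pal}
A palindrome $X$ has period $d\le|X|$ if and only if its prefix (equivalently, its suffix) of length $|X|-d$ is a palindrome.
\end{fact}

\section{Proof Overview}

\begin{theorem}\label{thm:main}
Whether a polyomino with $n$ edges has an isohedral tiling can be decided in $O(n\log n)$ time.
\end{theorem}

We use the classification of Heesch and Kienzle~\cite{HK}, in the form stated for polyominoes in~\cite[Section 3]{LW}.
A polyomino has an isohedral tiling if and only if the circular word $W$ has a \emph{factorization} of one of the following forms, where factors may be empty.
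\begin{itemize}
\item Translation: $ABC\Back{A}\Back{B}\Back{C}$.
\item Half-turn: $ABC\Back{A}DE$, where $B,C,D,E$ are palindromes.
\item Quarter-turn: $ABC$, where $A$ is a palindrome and $B,C$ are $90$-dromes.
\item Type-1 reflection: $ABf(B)\Back{A}Cg(C)$.
\item Type-2 reflection: $ABC\Back{A}f(C)f(B)$.
\item Type-1 half-turn-reflection: $ABC\Back{A}Df(D)$, where $B,C$ are palindromes.
\item Type-2 half-turn-reflection: $ABCDf(B)g(D)$, where $A,C$ are palindromes and $f,g$ have perpendicular axes.
\end{itemize}
Theorems~\ref{thm:half}, \ref{thm:easy}, \ref{thm:type1} and~\ref{thm:type2} recognize these forms in $O(n\log n)$ time, and so prove Theorem~\ref{thm:main}.

The endpoints of the factors are the \emph{corners}.
In a form with six factors they are $c_0\le c_1\le\dots\le c_6=c_0+n$, with $A=[c_0,c_1]$.
A proposed list of corners can be tested with $O(1)$ queries.

Our algorithms \emph{guess} by looping over all possibilities, and accept only after a successful test.
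Wrong guesses are therefore harmless.
To prove correctness, we fix a factorization and show that the right guesses lead to it or to another one.
Guesses with $O(1)$ possibilities are made without comment.
They include the reflections $f$ and $g$, and which factors are empty.

Section~\ref{sec:tools} supplies two tools.
First, one pair of matched points determines a whole factor.
Second, some corner belongs to a precomputed set of $O(1)$ \emph{anchors}.
Given that corner, one further guess usually determines the rest.
The only difficulty arises when a palindrome starts at the anchor and the next factor can slide along a periodic stretch of the boundary.
But then that factor reads the same wherever it sits, so its length can be measured without locating it.

\section{Admissible Factors and Anchors}\label{sec:tools}

\subsection{Admissible factors}

Each factor $F$ of a factorization has a \emph{mate}.
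The factors $X$ and $\Back{X}$ are mates, as are $X$ and its reflection.
A palindrome or $90$-drome is its own mate.
The point at distance $i$ from the start of $F$ has a \emph{partner} on the mate.
The partner is at distance $i$ from the start of the mate in the case of a reflection, and at distance $i$ from its end otherwise.

From two partners, \emph{matching rays} run along $F$ and its mate and read the same letters until they arrive at partner endpoints.
For a reflection, the rays have the same direction and one is reflected.
Otherwise they have opposite directions, and one is complemented for a palindrome or turned by a quarter for a $90$-drome.
In a $90$-drome, the rays run away from the center.
We call $F$ \emph{admissible} if matching rays always differ in the letter read just after these endpoints.

\begin{lemma}\label{lem:adm}
Every nonempty factor of a factorization is admissible and has length less than $n$.
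\end{lemma}

\begin{proof}
Consider the isometry taking $F$ to its mate, or one half of a $90$-drome to the other.
It reverses exactly one of the orientation of the plane and the direction of travel, so it exchanges the inner and outer sides of the boundary.
Hence matching rays that arrive at partners $i,j$ by equal letters leave by equal letters if and only if $\theta(i)+\theta(j)=4$.
We show that $\theta(i)+\theta(j)\le3$ when $i$ and $j$ are endpoints.

\textbf{Counting angles.}
Let $k$ factors be nonempty, $r\le 2$ of them $90$-dromes.
There are $k$ distinct corners.
The terms of~\eqref{eq:turn} at all other points cancel between partners, except that the center of each $90$-drome is a right turn and contributes $1$.
So the angles at the corners sum to $2k+r-4$.
Each is at least $1$, so $k\ge 4-r\ge2$ and no factor is all of $W$.

The endpoints $i$ and $j$ are distinct points.
This is now clear for palindromes, $90$-dromes and reflections, and it holds for $X,\Back{X}$ because a simple curve does not retrace a step.
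Thus
\[
\theta(i)+\theta(j)\le(2k+r-4)-(k-2)=k+r-2,
\]
which is at most $3$ unless $k=6$.

\textbf{Six nonempty factors.}
Now the six angles sum to $8$, and the corners form two triples of mutual partners.
One triple is $\{c_0,c_2,c_4\}$ in the translation and type-2 reflection forms, $\{c_0,c_1,c_4\}$ in the type-2 half-turn-reflection form, and $\{c_1,c_2,c_3\}$ in the other three.

The six unit edges at the corners of a triple form a cycle, in which consecutive edges alternately meet at a corner and are matched by an isometry.
Along this cycle, horizontal and vertical are exchanged exactly at the odd angles and at the reflections in diagonal axes.
Each triple involves either no reflections or two with parallel or perpendicular axes.
So it has an even number of odd angles, and its angle sum is even and hence at least $4$.
Both sums therefore equal $4$, and two angles of a triple sum to at most $3$.
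\end{proof}

Given one pair of partners, we can therefore locate $F$ and its mate with at most two queries, or none if $F$ is empty.
We call this \emph{extending} the pair.
It yields two ways to guess a factor and its mate among $O(n)$ candidates.
\begin{itemize}
\item For a palindrome or $90$-drome, guess its midpoint and extend the partners nearest to it.
\item For a factor on which a known point lies, guess the partner of that point and extend.
\end{itemize}

\subsection{Long factors}

\begin{lemma}[Anchor Lemma]\label{lem:anchor}
A set of $O(1)$ points, called \emph{anchors}, can be computed in $O(n)$ time so that every factorization has a factor of length at least $n/6$ with an anchor as an endpoint.
\end{lemma}

\begin{proof}
If $n<18$, take all points.
Otherwise let $m=\lfloor n/18\rfloor$, and call a word \emph{periodic} if it has a period at most $m$.
The multiples of $m$ in $\{0,\dots,n-1\}$ are \emph{outposts}.

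\textbf{Computing the anchors.}
For each of the $O(1)$ rays $\rho$ starting at an outpost, let $X_\rho$ be its shortest nonperiodic prefix.
Ignore $\rho$ if no such prefix has length at most $n$.
We find $X_\rho$ by comparing $\rho$ with its shifts by $1,\dots,m$ steps.
The anchors are the points reached along $\rho$ after
\begin{enumerate}
\item[(i)] $|X_\rho|-1$ steps, and
\item[(ii)] $\lcp(\rho,\tau)$ steps, for each ray $\tau$ that begins with $X_\rho$.
\end{enumerate}
Two rays of one family that begin with $X_\rho$ start more than $m$ apart, since $X_\rho$ is not periodic.
So there are $O(1)$ anchors, and $O(n)$ queries find them.

\textbf{Correctness.}
Let $F$ be a longest factor.
Take matching rays that traverse all of $F$ and its mate, or that start at the center if $F$ is a $90$-drome (in which case $|F|\ge n/3$).
By Lemma~\ref{lem:adm}, they read a common word $Z$ with $3m\le|Z|<n$, arrive at endpoints of $F$ and its mate, and then read letters $a\ne b$.
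Each ray meets an outpost within $m$ steps.
From these outposts on, they read $Ua$ and $Vb$, where $U$ and $V$ are suffixes of $Z$ of length at least $2m$.

Write $z_i$ for the $i$th letter from the end of $Z$.
If $Ua$ had a period $d\le m$ and $Vb$ a period $e\le m$, then
\[
a=z_d=z_{d+e}=z_e=b,
\]
using the periods $d,e,d,e$ in turn.
So one of the two words, say $Ua$, is not periodic.
Let $\rho$ be the ray that reads $Ua$ from its outpost.
If $X_\rho=Ua$, the endpoint after $U$ is an anchor by (i).
Otherwise $X_\rho$ is a prefix of $U$.
Then this endpoint is an anchor by (ii), with $\tau$ the part of the other ray that begins with $Ub$.
\end{proof}

\section{Half-Turn Factorizations}

This section treats the form $ABC\Back{A}DE$ with $B,C,D,E$ palindromes.

\subsection{Prefix palindromes}\label{sec:prefix}

A \emph{span} from a point $x$ is a pair $(h,p)$ such that $[x,h]$ is a palindrome with period $p$.
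Its \emph{members} are the points $y$ with $x\le y\le h$ and $y\equiv h\pmod p$.
By Fact~\ref{fact:pal}, $[x,y]$ is a palindrome for every member $y$.

\begin{lemma}\label{lem:span}
Given $x$, we can compute in $O(n)$ time a list of $O(\log n)$ spans from $x$ such that every palindrome $[x,y]$ of length less than $n$ ends at a member of one of them.
Only $O(1)$ of the spans have $h-x\ge n/6$.
\end{lemma}

\begin{proof}
Find these palindromes with $n$ queries, and list the span $(x,1)$ for the empty one.
Group the others by the interval $[2^j,2^{j+1})$ containing their length.
For each group, list $(h,p)$, where $[x,h]$ is the longest palindrome of the group and $p$ is its least period.
By Fact~\ref{fact:pal}, $p$ is the distance from $h$ back to the end of the next shorter palindrome starting at $x$.
For any other $[x,y]$ in the group, $h-y$ is a period of $[x,h]$ smaller than half its length.
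So $p$ divides $h-y$ by Fact~\ref{fact:fw}.
\end{proof}

Suppose that a factorization contains a palindrome $[x,y]$ followed by a factor $F=[y,y']$, and that $y$ is a member of $(h,p)$.
There are two possibilities.
\begin{itemize}
\item \emph{The point $h$ lies on $F$.}
Then $F$ and its mate can be guessed among $O(n)$ candidates.
\item \emph{We have $y'<h$.}
Then we say that $F$ is \emph{covered}.
Let $t$ lie on $F$, and let $t_0\ge x$ be the least point congruent to $t$ modulo $p$.
The forward rays from $t$ and $t_0$ agree up to and including the letter after $F$.
So in the query that measures the distance from $t$ to $y'$, we may use $t_0$ in place of $t$.
That is, \emph{it suffices to know $t$ modulo $p$.}
\end{itemize}
All of this applies equally to spans running backward from $x$.

\subsection{Double palindromes}

Call a palindrome $[i,j]$ \emph{maximal} if it is empty or $[i-1,j+1]$ is not a palindrome.
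The palindromes of a factorization are maximal by Lemma~\ref{lem:adm}.
The factor $[0,2n]$ contains $O(n)$ maximal palindromes, and one query per midpoint lists them.
The next lemma rests on an observation of Galil and Seiferas~\cite{GS}.

\begin{lemma}\label{lem:double}
Given $q$ factors of length at most $n$, in $O(n+q)$ time we can split into two palindromes every one of them that is a product of two maximal palindromes (and possibly some others).
\end{lemma}

\begin{proof}
Let $[e,s]$ be a given factor, with $0\le e<n$.
Among the maximal palindromes inside it, let $[e,v]$ be the longest that starts at $e$, and $[w,s]$ the longest that ends at $s$.
To find $v$ for all the factors at once, bucket the factors and maximal palindromes by right endpoint.
Then sweep from left to right, recording for each left endpoint the last palindrome seen.
A symmetric sweep finds $w$.
We test the splits at $v$ and at $w$.

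Suppose that $[e,u]$ and $[u,s]$ are maximal palindromes.
Then $w\le u\le v$, and we may assume $w<u<v$.
By Fact~\ref{fact:pal}, $[e,v]$ has period $v-u$ and $[w,s]$ has period $u-w$.
Their overlap $[w,v]$ has both periods, so by Fact~\ref{fact:fw} it has period $d=\gcd(v-u,u-w)$.
Since $[w,s]$ repeats its prefix $[w,u]$, it has period $d$ too.
So the palindrome $[u,s]$ has period $v-u$, and $[v,s]$ is a palindrome by Fact~\ref{fact:pal}.
The split at $v$ succeeds.
\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{thm:half}
Whether $W$ has a half-turn factorization can be decided in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Compute the spans of Lemma~\ref{lem:span} in both directions from every anchor.
Call the anchors and the points $h$ of these spans \emph{special}.
There are $O(\log n)$ special points.

\textbf{Case 1: a special point lies on $A$ or $\Back{A}$.}
Guess $A$ and $\Back{A}$ among $O(n\log n)$ candidates.
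Apply Lemma~\ref{lem:double}, in one batch, to the two gaps left by each candidate.

\textbf{Case 2: otherwise.}
The roles of $A,B,C$ and $\Back{A},D,E$ can be exchanged.
So by Lemma~\ref{lem:anchor} we may assume that the corner between $B$ and $C$ is an anchor, and that $B$ or $C$ has length at least $n/6$.
Number this anchor $0$, so that $[0,n]=C\Back{A}DEAB$.

Guess the forward span from $0$ that has the end of $C$ as a member, and the backward span from $n$ that has the start of $B$ as a member.
One of the two has $O(1)$ possibilities, so there are $O(\log n)$ guesses.
We spend $O(n)$ time on each.

Since Case~1 does not apply, both $\Back{A}$ and $A$ are covered.
The start of $\Back{A}$ and the end of $A$ are partners, and each is known modulo the period of its span.
So one query gives $a=|A|$.
Let $L$ be the set of points $a$ steps after a member of the forward span, and $R$ the set of points $a$ steps before a member of the backward span.
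In both sets, keep only the points within the span.

By periodicity, $[0,e]$ is a palindrome followed by the word $\Back{A}$ for every $e\in L$.
Likewise, $[s,n]$ is the word $A$ followed by a palindrome for every $s\in R$.
So any palindromes $[e,u]$ and $[u,s]$ with $e\in L$ and $s\in R$ complete a factorization, and $D,E$ are such a pair.
Mark the ends of the maximal palindromes that start in $L$.
Then look for a maximal palindrome that starts at a marked point and ends in $R$.
\end{proof}

\section{Translation, Quarter-Turn, and Type-2 Reflection Factorizations}

For these three forms, the anchor leaves only one guess to make.
The argument for translations is the one Winslow~\cite{Winslow} used to count them.

\begin{theorem}\label{thm:easy}
Whether $W$ has a translation, quarter-turn, or type-2 reflection factorization can be decided in $O(n)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:anchor}, some corner is an anchor.

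\textbf{Translation: $ABC\Back{A}\Back{B}\Back{C}$.}
Shifting the factors cyclically preserves the form, so assume that $c_0$ is the anchor.
Guess $c_1+c_2$.
The points $\lfloor(c_1+c_2)/2\rfloor$ on $B$ and $\lceil(c_1+c_2)/2\rceil+n/2$ on $\Back{B}$ are partners.
Extending them gives $c_1,c_2,c_4,c_5$, and $c_3=c_0+n/2$.

\textbf{Quarter-turn: $ABC$.}
Guess the factor opposite the anchor.
Its endpoints are the other two corners.

\textbf{Type-2 reflection: $ABC\Back{A}f(C)f(B)$.}
Shifting by three factors preserves the form, so assume that the anchor lies on $B$ or $f(B)$.
Guess these two factors.
This gives $c_1,c_2,c_5,c_0$, and then $c_3=c_0+n/2$ and $c_4=c_1+n/2$.
\end{proof}

\section{Type-1 Reflection and Half-Turn-Reflection Factorizations}

Both forms can be written $AX\Back{A}Df(D)$, where $X$ is a reflect square in the first and a product of two palindromes in the second.
As in~\cite{LW}, we enumerate the candidates for $Df(D)$.
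We do so by a folklore sampling version of the method of Main and Lorentz~\cite{ML}.

\begin{theorem}\label{thm:type1}
Whether $W$ has a type-1 reflection or type-1 half-turn-reflection factorization can be decided in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Guess $d=|D|$.
If $d=0$, guess the position of $D$.
Otherwise some multiple $t$ of $d$ with $0\le t<2n$ lies on $D$.
Guess $t$, and extend the partners $t$ and $t+d$ to find $Df(D)$.
The number of guesses is $O(n+\sum_{d=1}^{n}n/d)=O(n\log n)$.

The endpoints of $Df(D)$ are the end of $\Back{A}$ and the start of $A$.
These are partners, and extending them locates $A$, $\Back{A}$ and hence $X$.
For the first form, test with $O(1)$ queries whether $X$ is a reflect square.
For the second, apply Lemma~\ref{lem:double} to all candidates for $X$ in one batch.
\end{proof}

\section{Type-2 Half-Turn-Reflection Factorizations}

The last form is $ABCDf(B)g(D)$ with $A,C$ palindromes.
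Its corners satisfy
\begin{equation}\label{eq:lengths}
c_2-c_1=c_5-c_4\qquad\text{and}\qquad c_4-c_3=c_6-c_5 .
\end{equation}
So all corners are determined by $c_0$ together with the positions of $B$ and $f(B)$.
They are also determined by $c_1$ together with the positions of $D$ and $g(D)$.
Note that $c_4$ is the partner of both $c_1$ and $c_6$.

\begin{theorem}\label{thm:type2}
Whether $W$ has a type-2 half-turn-reflection factorization can be decided in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:anchor}, some corner is an anchor.
Reading $W$ backward preserves the form and exchanges $c_4,c_1,c_0$ with $c_5,c_2,c_3$, respectively.
So, running the search in both directions, we need only three cases.

\textbf{Case 1: $c_4$ is an anchor.}
Guess the palindrome $A$, which gives $c_0$ and $c_1$.
Extend $c_1,c_4$ to find $B$ and $f(B)$.

\textbf{Case 2: $c_1$ is an anchor.}
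Guess the backward span $(h,p)$ from $c_1+n$ that has $c_6$ as a member.
If $h$ lies on $g(D)$, guess $D$ and $g(D)$, and we are done.

Otherwise $g(D)$ is covered.
Guess $c_4$, and extend $c_1,c_4$ to find $B$ and $f(B)$.
We know $c_6$ modulo $p$ and its partner $c_4$ exactly, so one query gives $|D|$.
Then $c_0=c_5+|D|-n$.

\textbf{Case 3: $c_0$ is an anchor.}
Guess the forward span $(h,p)$ from $c_0$ that has $c_1$ as a member.
If $h$ lies on $B$, guess $B$ and $f(B)$, and we are done.

Otherwise $B$ is covered.
Guess the palindrome $C$, which gives $c_2$ and $c_3$.
The rounded midpoints
\[
t=\Bigl\lfloor\frac{c_1+c_2}{2}\Bigr\rfloor
\qquad\text{and}\qquad
t'=\Bigl\lfloor\frac{c_4+c_5}{2}\Bigr\rfloor=\Bigl\lfloor\frac{c_3+c_6}{2}\Bigr\rfloor
\]
of $B$ and $f(B)$ are partners, and $t'$ is known.
Since $c_1\equiv h\pmod p$, there are two possibilities for $c_1$ modulo $2p$, and each determines $t$ modulo $p$.
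So one query gives $c_2-t=c_5-t'$, and hence $c_5$.
Then~\eqref{eq:lengths} gives $c_4$ and $c_1$.

\textbf{Running time.}
Each case guesses at most one span, among $O(\log n)$, and one other object, among $O(n)$.
Each outcome takes $O(1)$ time to complete and test.
\end{proof}

\section{Conclusion}

One set of anchors and two elementary lemmas on palindromes are enough to recognize all seven forms.
When the algorithm accepts, it holds a factorization, and so a description of a tiling.
The logarithmic factor comes from only two places: the number of spans at an anchor, and the harmonic sum in Theorem~\ref{thm:type1}.
We have not removed it, so the following question of~\cite{LW} remains.

\begin{openproblem}
Is there an $O(n)$-time algorithm that recognizes the polyominoes with isohedral tilings?
\end{openproblem}

\end{document}
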